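\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[nameinlink]{cleveref}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\QD}{\mathcal{QD}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\nl}{\widehat{L}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
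\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Random hyperbolic 3--manifolds do not bound geometrically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Chern--Simons invariant of a random hyperbolic $3$--manifold is uniformly distributed on the circle. This holds for Heegaard splittings and mapping tori produced by random walks, including random homology spheres, and also for mapping tori counted by dilatation. Consequently, a generic manifold in any of these models is not the totally geodesic boundary of a hyperbolic $4$--manifold. The proof combines uniform estimates for Dehn filling with a resampling argument and the ergodicity of the Teichm\"uller flow.
\end{abstract}

\maketitle

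\section{Introduction}\label{sec:intro}

A closed, oriented hyperbolic $3$--manifold $M$ \define{bounds geometrically} if it is the totally geodesic boundary of a compact, oriented hyperbolic $4$--manifold. In 2000, Long and Reid showed that the $\eta$--invariant of such a manifold must be an integer \cite{LR00}. Modulo $1$, the number $3\eta(M)$ is the \define{Chern--Simons invariant} $\CS(M) \in \RR/\ZZ$, in the normalization of \Cref{sec:cs}. Thus a geometric boundary has $\CS(M)=0$. The same condition is necessary for $M$ to immerse conformally in $\RR^4$ \cite{CS74}.

How often does this obstruction apply? Meyerhoff proved that the Chern--Simons invariants of hyperbolic manifolds are dense in the circle \cite{Mey86}, and Meyerhoff and Neumann proved the analogous statement for $\eta$ \cite{MN92}. These theorems concern the Dehn fillings of one fixed cusped manifold, hence manifolds of bounded volume. They have led to the expectation that geometric boundaries are rare; see \cite{MZ17}, and \cite{KRR20} for the cusped case.

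The natural setting for this expectation is the theory of random $3$--manifolds, where Dunfield has posed the general problem of finding the distribution of a given invariant \cite{DunSlides}. There are results on homology \cite{DT06}, quantum invariants \cite{DW11}, the Casson invariant \cite{LMW16}, and volume \cite{Via21}. For the Chern--Simons invariant, we know only of experimental evidence. In Dunfield's census of $307{,}301$ rational homology spheres, the values of $\CS/2 \in [-\frac14,\frac14]$ have mean $0.00$ and standard deviation $0.14$, as a uniform distribution would \cite{Dun20}.

In this paper we determine the distribution, both for random walks (\Cref{thm:walk}) and for closed geodesics in moduli space (\Cref{thm:counting}).

Throughout, $S$ is a closed oriented surface of genus $g \geq 2$. There are two standard ways to turn $f \in \Mod(S)$ into a closed oriented $3$--manifold $M_f$. In the \define{Heegaard model}, we fix a handlebody bounded by $S$ and glue it to its mirror image by $f$. In the \define{fibered model}, $M_f$ is the mapping torus of $f$. If $M_f$ is not hyperbolic, we set $\CS(M_f)=0$ and $\vol(M_f)=0$.

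Let $T_c$ denote the Dehn twist about a curve $c$. Call a probability measure $\mu$ on $\Mod(S)$ \define{admissible} if, for some $d \geq 1$, the semigroup generated by its support contains $T_c^{d}$ and $T_c^{-d}$ for every separating curve $c$. This holds if the semigroup is $\Mod(S)$, the Torelli group, the Johnson kernel, or a finite-index subgroup of one of these. No moment condition is imposed. We write $\omega_n = g_1 \cdots g_n$, where the $g_i$ are independent with law $\mu$.

\begin{theorem}\label{thm:walk}
Let $\mu$ be admissible, let $u \in \Mod(S)$, and set $M_n = M_{u\omega_n}$ in either model. Then the law of $\CS(M_n)$ converges to Lebesgue measure on $\RR/\ZZ$. Furthermore, for almost every sample path, the sequence $\CS(M_1), \CS(M_2), \ldots$ is equidistributed in $\RR/\ZZ$.
\end{theorem}

Taking $M_u = S^3$ and a walk on the Torelli group gives the result for random integral homology spheres.

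For the second theorem, let $\G(L)$ be the set of pseudo-Anosov conjugacy classes in $\Mod(S)$ with dilatation at most $e^L$.

\begin{theorem}\label{thm:counting}
In the fibered model, every interval $J \subset \RR/\ZZ$ satisfies
\[
\lim_{L \to \infty} \frac{\big| \{ [w] \in \G(L) : \CS(M_w) \in J \} \big|}{|\G(L)|} = \operatorname{length}(J).
\]
\end{theorem}

\begin{corollary}\label{cor:bound}
Fix $D \geq 1$. With probability tending to $1$, the manifold $M_n$ of \Cref{thm:walk} is hyperbolic, and none of its covers of degree at most $D$ bounds geometrically or immerses conformally in $\RR^4$. The same is true of $M_w$, for a proportion of $[w] \in \G(L)$ that tends to $1$.
\end{corollary}

\begin{proof}
Passing to a cover multiplies $\CS$ by the degree. So the conclusion can fail only if $\CS$ lies in the finite set $\frac{1}{D!}\ZZ/\ZZ$, which has Lebesgue measure $0$.
\end{proof}

Our strategy comes from Futer, Taylor, and Worden \cite{FTW20}, who proved that generic veering triangulations are not geometric. They exhibit one mapping class with a geometric defect. Then they show that a generic mapping class contains a long copy of this example, and that the hyperbolic geometry of the copy is nearly independent of its surroundings. We call such a planted word a \define{seed}. As in their work, there are two separate tasks: constructing seeds, and finding them in a generic mapping class.

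\subsection{Existence of seeds}
The shape of a tetrahedron is a local quantity, which \cite{FTW20} controls by means of the Ending Lamination Theorem. The Chern--Simons invariant is an integral over the whole manifold, so local convergence of geometry does not control it. We use instead a family of $r$ interchangeable seeds, whose effects on $\CS$ are almost evenly spaced around the circle, no matter what surrounds them. See \Cref{prop:seeds}.

Each seed is a product of powers of twists about two curves, taken alternately. The resulting manifolds are Dehn fillings of one link complement. About half of the link components are \define{active}, and the others are \define{guards}. The guards on either side of an active component force its cusp shape to be bounded by a universal constant. As a result, twisting $k$ times about an active curve contributes $1/k + O(1/k^2)$ to $\CS$. The guards are twisted so much that they contribute almost nothing.

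The idea of moving $\CS$ by means of the torsion of short geodesics is Meyerhoff's \cite{Mey86}. The uniformity comes from the work of Hodgson and Kerckhoff \cite{HK05}. Drilling curves out of a random Heegaard surface was used by Feller, Sisto, and Viaggi to study the geometry of these manifolds \cite{FSV}.

\subsection{Finding seeds in a generic mapping class}
Exchanging one seed for another preserves homology and barely changes the volume. For random walks, this gives more than equidistribution: the Chern--Simons invariant is asymptotically independent of both. Write $e(x) = \exp(2\pi i x)$.

\begin{theorem}\label{thm:independence}
Let $\mu$ be admissible, and let $q \neq 0$ be an integer. In either model,
\[
\lim_{n \to \infty} \; \sup_{u, \Phi} \; \Big| \, \EE \Big[ \Phi\big( H_1(M_{u\omega_n};\ZZ), \, \vol(M_{u\omega_n}) \big) \, e\big(q \, \CS(M_{u\omega_n})\big) \Big] \Big| = 0.
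\]
Here $u$ ranges over $\Mod(S)$, and $\Phi$ ranges over all functions of an isomorphism class of abelian groups and a real number, such that $|\Phi| \leq 1$ and $\Phi$ is $1$--Lipschitz in the real variable.
\end{theorem}

For \Cref{thm:counting}, the additional point is that the seeds in one family have nearly the same effect on dilatation. Thus exchanging them nearly preserves $\G(L)$.

Our arguments give no useful rate of convergence. They also do not show that any particular Chern--Simons invariant is irrational.

\subsection{Organization}
\Cref{sec:background} states the results that we quote from $3$--manifold theory. \Cref{sec:filling} derives a uniform estimate for the change in $\CS$ under Dehn filling, and \Cref{sec:seeds} uses it to build the seeds. \Cref{thm:walk,thm:independence} are proved in \Cref{sec:walks}, and \Cref{thm:counting} in \Cref{sec:counting}.

\section{Background}\label{sec:background}

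All $3$--manifolds are oriented. A hyperbolic manifold is complete and of finite volume, and a cusped manifold is identified with its compact core. For $x \in \RR/\ZZ$, let $\|x\|$ be the distance from $x$ to $0$.

\subsection{The Chern--Simons invariant}\label{sec:cs}
Let $\mathrm{cs}(M)$ be the Chern--Simons invariant of a closed hyperbolic manifold, normalized as in \cite[Section 5]{CGHN00}. Meyerhoff extended it, modulo $\frac12$, to cusped manifolds \cite{Mey86}. We set $\CS = 2\,\mathrm{cs} \in \RR/\ZZ$. For closed $M$, Atiyah, Patodi, and Singer proved that $3\eta(M) \equiv \CS(M) \pmod 1$ \cite{APS75}. None of our theorems depends on the overall sign of $\CS$, which we choose so that \eqref{eq:schlafli} holds as written.

Let $(m,l)$ be a basis for the homology of a cusp torus of a hyperbolic manifold $X$. These classes act by translations on a horosphere $\CC$. The ratio $\zeta = m/l$ of the translations is the \define{shape} of the basis. The basis is \define{positive} if $\Im \zeta > 0$, a condition that depends only on the orientation of $X$. The \define{normalized length} $\nl$ of the slope $m$ is then given by
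\begin{equation}\label{eq:length}
\nl^2 = \frac{|\zeta|^2}{\Im \zeta} \; \geq \; |\zeta| .
\end{equation}
We write $X(m)$ for the Dehn filling along $m$. The following is Thurston's Dehn filling theorem, combined with \cite{Mey86, NZ85, Yos85}.

\begin{theorem}\label{thm:continuity}
Choose a basis $(m_i,l_i)$ at each of some of the cusps of a hyperbolic manifold $X$, and let $X_n$ be the filling of those cusps along the slopes $m_i + n l_i$. Then $X_n$ is hyperbolic for large $n$. As $n \to \infty$, the volume, the Chern--Simons invariant, and the shapes of the unfilled cusps of $X_n$ converge to those of $X$.
\end{theorem}

\subsection{Cone deformations}
Suppose that $X$ has one cusp, with a positive basis $(m,l)$ of shape $\zeta$. A \define{cone deformation} from $X$ to $X(m)$ is a smooth family of hyperbolic cone structures on $X(m)$, with angle $\alpha \in (0,2\pi]$ along the core of the filling, converging to the complete structure on $X$ as $\alpha \to 0$. The complex length of $m$ is $i\alpha$. Let $\cl(\alpha) = \ell(\alpha) + i\theta(\alpha)$ be the complex length of $l$, chosen continuously and tending to $0$ with $\alpha$. Then
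\begin{equation}\label{eq:initial}
\lim_{\alpha \to 0} \frac{\cl(\alpha)}{i \alpha} = \frac{1}{\zeta}.
\end{equation}
The Schl\"afli formula, and its analogue for the Chern--Simons invariant \cite{Yos85, KK93, HLM96}, give
\begin{equation}\label{eq:schlafli}
\begin{aligned}
\vol(X(m)) - \vol(X) &= -\frac12 \int_0^{2\pi} \ell(\alpha)\, d\alpha, \\
\CS(X(m)) - \CS(X) &= \frac{1}{2\pi^2} \int_0^{2\pi} \theta(\alpha)\, d\alpha \pmod 1 .
\end{aligned}
\end{equation}

\begin{theorem}[Hodgson--Kerckhoff]\label{thm:HK}
There are universal constants $L_0, C_0$ with the following property. Let $m$ be a slope of normalized length $\nl \geq L_0$ on one cusp of a hyperbolic manifold $X$. Then $X(m)$ is hyperbolic. If $X$ has only one cusp, there is a cone deformation from $X$ to $X(m)$ along which
\[
\textup{(a)} \quad \left| \frac{\alpha}{\ell(\alpha)} - \nl^2 \right| \leq C_0,
\qquad\qquad
\textup{(b)} \quad \big| \alpha \cl'(\alpha) - \cl(\alpha) \big| \leq C_0 \, \alpha \, \ell(\alpha)^2 .
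\]
\end{theorem}

The first assertion is contained in \cite[Theorem 1.2]{HK08}. The cone deformation, the bound $R \geq 0.531$ on its tube radius, and (a) are in \cite[Section 5]{HK05}. Inequality (b) combines two estimates from that paper. In \cite[Section 2]{HK05}, the derivative is written as $\alpha\cl' - \cl = 4\alpha^2 (x+iy)\, \ell$, and $4\alpha^2(x+iy)$ is confined to a disk on which its modulus is at most $1/\sinh^2 R$. The packing estimate $\alpha \ell \geq 3.3957 \tanh R / \cosh 2R$ of \cite[Section 4]{HK05} bounds $1/\sinh^2 R$ by a universal multiple of $\alpha\ell$. Hodgson and Kerckhoff use the real part of (b). The imaginary part is worked out by Magid \cite[Section 4]{Mag12}.

\subsection{Curves and compression bodies}
A \define{curve} is an isotopy class of essential simple closed curves on $S$. Let $d_S$ be distance in the curve graph. Two curves \define{fill} if $d_S \geq 3$. The \define{disk set} of a handlebody bounded by $S$ consists of the curves that bound disks in it. The \define{compression body graph} has a vertex for each nontrivial compression body with outer boundary $S$, and an edge for each inclusion. Maher and Schleimer proved that it has infinite diameter \cite{MS21}. We need the following consequence.

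\begin{lemma}\label{lem:far}
For every $p$ there is a set of $p$ separating curves, any two of which fill, such that every disk set is within distance $2$ of at most one of them.
\end{lemma}

\begin{proof}
Let $S[c]$ be the compression body obtained by compressing a single curve $c$. Every nontrivial compression body contains some $S[c]$ with $c$ separating. So there are $p$ separating curves whose compression bodies are at pairwise distance greater than $10$. If $c$ and $c'$ are disjoint, then $S[c]$ and $S[c']$ lie in a common compression body, hence are at distance at most $2$. Thus our curves fill in pairs. Likewise, if $c$ is within distance $2$ of the disk set of a handlebody, then $S[c]$ is within distance $5$ of that handlebody. This can happen for at most one of our curves.
\end{proof}

\section{Chern--Simons invariants under Dehn filling}\label{sec:filling}

In this section we estimate the effect of filling one cusp. The essential feature is that the constants do not depend on the manifold.

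\begin{proposition}\label{prop:filling}
There are universal constants $\Lambda \geq 1$ and $C_1$ with the following property. Let $(m,l)$ be a positive basis of shape $\zeta$ at one cusp of a hyperbolic manifold $X$, and suppose that the normalized length of $m$ satisfies $\nl^2 \geq \Lambda$. Then $X(m)$ is hyperbolic, and
\[
\Big\| \CS(X(m)) - \CS(X) - \Re \frac{1}{\zeta} \Big\| \leq \frac{C_1}{\nl^2},
\qquad
\big| \vol(X(m)) - \vol(X) \big| \leq \frac{C_1}{\nl^2}.
\]
\end{proposition}

\begin{proof}
Suppose first that $X$ has one cusp, and that $\nl^2 \geq \Lambda_0 = \max(L_0^2, 2C_0, 1)$. By \Cref{thm:HK}(a), we have $\ell/\alpha \leq 2/\nl^2$. Together with \eqref{eq:schlafli}, this gives the volume estimate. By \Cref{thm:HK}(b),
\[
\left| \frac{d}{d\alpha} \frac{\cl}{\alpha} \right| = \frac{|\alpha\cl' - \cl|}{\alpha^2} \leq C_0 \, \alpha \left(\frac{\ell}{\alpha}\right)^2 \leq \frac{4C_0 \alpha}{\nl^4}.
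\]
Integrating from $0$, using \eqref{eq:initial}, and taking imaginary parts, we obtain
\[
\left| \theta(\alpha) - \alpha \Re\frac{1}{\zeta} \right| \leq \frac{2C_0\alpha^3}{\nl^4}.
\]
Since $\int_0^{2\pi} \alpha \, d\alpha = 2\pi^2$, the estimate for $\CS$ follows from \eqref{eq:schlafli}.

Now allow $X$ to have more cusps, and set $\Lambda = \Lambda_0 + 1$. The manifold $X(m)$ is hyperbolic by \Cref{thm:HK}. Fill all the other cusps as in \Cref{thm:continuity}, obtaining one-cusped manifolds $X_n$. The shape of $(m,l)$ in $X_n$ tends to $\zeta$, so the first paragraph applies to $X_n$ for large $n$. By \Cref{thm:continuity}, the invariants of $X_n$ converge to those of $X$, and the invariants of $X_n(m)$ converge to those of $X(m)$. Hence both estimates pass to the limit.
\end{proof}

We will apply this in two ways, one for active components and one for guards.

\begin{corollary}\label{cor:two}
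There is a universal constant $C_2$ with the following property. Let $(m,l)$ be a positive basis at one cusp of a hyperbolic manifold $X$, and write $X_k = X(m+kl)$.
\begin{enumerate}
\item\label{itm:active} Suppose that $X(m)$ is not hyperbolic. Then, for $|k| \geq 2\Lambda$, the manifold $X_k$ is hyperbolic and
\[
\big\| \CS(X_k) - \CS(X) - \tfrac1k \big\| \leq C_2/k^2, \qquad |\vol(X_k) - \vol(X)| \leq C_2/k^2 .
\]
\item\label{itm:guard} Let $R \geq \Lambda$ be an integer. Then, for all but at most $2R$ integers $k$, the manifold $X_k$ is hyperbolic and
\[
\| \CS(X_k) - \CS(X) \| \leq C_2/R, \qquad |\vol(X_k) - \vol(X)| \leq C_2/R .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\tau$ be the shape of $(m,l)$, so that $(m+kl,\, l)$ has shape $\tau + k$.

In case \eqref{itm:active}, the slope $m$ must violate the hypothesis of \Cref{prop:filling}. Thus \eqref{eq:length} gives $|\tau| < \Lambda$. For $|k| \geq 2\Lambda$, it follows that $|\tau + k| \geq |k|/2$. Hence the slope $m + kl$ has $\nl^2 \geq k^2/(4\Lambda) \geq \Lambda$, and
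\[
\left| \frac{1}{\tau + k} - \frac1k \right| \leq \frac{2\Lambda}{k^2}.
\]
Now apply \Cref{prop:filling}.

In case \eqref{itm:guard}, all but at most $2R$ integers $k$ satisfy $|\tau + k| \geq R$. For these we have $\nl^2 \geq R$ by \eqref{eq:length}, and $|\Re (1/(\tau+k))| \leq 1/R$. Again, apply \Cref{prop:filling}.
\end{proof}

\section{Seeds, via chains of Dehn twists}\label{sec:seeds}

Fix one of the two models. In this section we construct the seeds and compute their effect on the manifold.

\subsection{Chains}
Let $a$ and $b$ be curves that fill, and let $r \geq 2$. Define $c_0, \ldots, c_{2r+1}$ by setting $c_i = a$ for even $i$ and $c_i = b$ for odd $i$. We will study words of the form
\begin{equation}\label{eq:word}
s = T_{c_0}^{k_0} \, T_{c_1}^{k_1} \cdots T_{c_{2r+1}}^{k_{2r+1}} .
\end{equation}

Let $u, v \in \Mod(S)$. The manifold $M_{usv}$ is obtained from $M_{uv}$ by surgery, in the usual way. To describe the link, take a product neighborhood $S \times [0,1]$ of the Heegaard surface or fiber, situated between the factors $u$ and $v$. Place $c_i$ on a level $S \times \{t_i\}$, where $0 < t_0 < \cdots < t_{2r+1} < 1$. Let $X$ be the exterior of these curves in $M_{uv}$. On the $i$-th boundary torus, let $m_i$ be the meridian and $l_i$ the slope of the level surface, oriented to form a positive basis. With the appropriate convention for the handedness of twists, $M_{usv}$ is the filling of $X$ along the slopes $m_i + k_i l_i$.

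In the Heegaard model, let $\D$ be the disk set of the fixed handlebody. The handlebody next to $c_0$ has disk set $u^{-1}\D$, and the one next to $c_{2r+1}$ has disk set $v\D$. In the fibered model, the region between $c_{2r+1}$ and $c_0$ is a product, in which these curves represent $b$ and $vu(a)$. We say that $(a,b)$ is \define{transverse} to $(u,v)$ if
\begin{itemize}
\item $d_S(a, u^{-1}\D) \geq 3$ and $d_S(b, v\D) \geq 3$, in the Heegaard model;
\item $vu(a) \neq b$, in the fibered model.
\end{itemize}

\begin{lemma}\label{lem:hyperbolic}
If $(a,b)$ is transverse to $(u,v)$, then $X$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $F_i = X \cap (S \times \{t_i\})$, and cut $X$ along $F = \bigcup F_i$. There are $2r+1$ \emph{inner} pieces, each a product $S \times I$ lying between consecutive levels. The remaining \emph{outer} pieces are two handlebodies or one product. Every boundary component of a piece is a copy of $S$, made of some $F_i$ and an annular neighborhood $A_i$ of $c_i$.

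Each $F_i$ is incompressible in the adjacent pieces. For products this is clear, and for handlebodies it holds because every disk meets $c_i$. Since the pieces are irreducible, it follows that $X$ is irreducible and that the pieces are $\pi_1$--injective.

Let $T \subset X$ be an incompressible torus, isotoped to minimize $|T \cap F|$. No piece has $\ZZ^2$ in its fundamental group, so $F$ meets $T$ and cuts it into incompressible annuli. Call such an annulus \emph{spanning} if it joins the two ends of a product piece.

Let $B$ be a non-spanning annulus, with boundary on $F_i$. We claim that $B$ is parallel to an annulus $B'$ in the boundary of its piece. In a product, this is a theorem of Waldhausen \cite{Wal68}. In a handlebody, an incompressible annulus that is not boundary-parallel can be boundary-compressed to an essential disk, which misses $\partial B$. As $\partial B$ misses $c_i$, this would put $c_i$ within distance $2$ of the disk set. The claim follows. By minimality, $B'$ is not contained in $F_i$. Therefore $B'$ contains $A_i$, and both components of $\partial B$ are parallel to $c_i$.

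An inner piece contains no spanning annulus, because $a$ and $b$ fill. Every $F_i$ is adjacent to an inner piece, so every curve of $T \cap F_i$ is parallel to $c_i$. By transversality, an outer product piece contains no spanning annulus either.

Thus $T$ meets a single $F_i$. On each side of $F_i$, the annuli $B'$ all contain $A_i$, and they are nested because the annuli $B$ are disjoint. Since $T$ is connected, there is exactly one annulus on each side. The two regions of parallelism combine to show that $T$ is parallel to the $i$-th boundary torus.

So every incompressible torus in $X$ is boundary-parallel. Since $X$ has at least four boundary components, this also shows that it is not Seifert fibered. Thurston's hyperbolization theorem \cite{Thu82} now applies.
\end{proof}

\subsection{The seeds}
Call the $r$ indices $1, 3, \ldots, 2r-1$ \define{active}, and call the remaining $r+2$ indices \define{guards}. Each active index lies between two guards, both of which carry the curve $a$.

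Fix positive integers $d$ and $N$, and assume that $d$ divides $r$. A \define{guard vector} $\kappa$ assigns to each guard $i$ an exponent
\[
k_i \in \{ d(N+1), \, d(N+2), \, \ldots, \, 2dN \}.
\]
For $1 \leq j \leq r$, the seed $s(j,\kappa)$ is the word \eqref{eq:word} whose guard exponents are given by $\kappa$, whose first $j$ active exponents are $2r$, and whose other active exponents are $-2r$. Note that $X$ does not depend on $j$ or $\kappa$.

\begin{proposition}\label{prop:seeds}
There is a universal constant $C$ with the following property. Suppose that $r \geq \Lambda$ and that $(a,b)$ is transverse to $(u,v)$. Then, for all but a proportion $4r^4/N$ of the guard vectors $\kappa$, and for every $j$, the manifold $M = M_{u\, s(j,\kappa)\, v}$ is hyperbolic and satisfies
\[
\Big\| \CS(M) - \CS(X) - \frac{j}{r} + \frac12 \Big\| \leq \frac{C}{r},
\qquad
|\vol(M) - \vol(X)| \leq \frac{C}{r}.
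\]
\end{proposition}

\begin{proof}
Fix $j$. By \Cref{lem:hyperbolic}, $X$ is hyperbolic. We fill its cusps one at a time, starting with the active ones.

Suppose that we have reached a hyperbolic manifold $Y$, and that the active cusp $i$ is next. The guards $i-1$ and $i+1$ are still unfilled. Filling along $m_i$ restores a neighborhood of $c_i$, so $Y(m_i)$ contains the vertical annulus over $a$ joining these two guards. In a hyperbolic manifold, nontrivial peripheral elements from different cusps are never conjugate. Hence $Y(m_i)$ is not hyperbolic, and \Cref{cor:two}\eqref{itm:active} applies with $k = \pm 2r$. The next manifold is therefore hyperbolic. Up to errors of at most $C_2/(4r^2)$, its volume is that of $Y$, and its Chern--Simons invariant is $\CS(Y) \pm \frac{1}{2r}$.

After all $r$ active cusps are filled, $\CS$ has changed by
\[
\frac{j - (r-j)}{2r} = \frac{j}{r} - \frac12,
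\]
and the volume by $0$, both up to an error of at most $C_2/(4r)$.

Now choose $\kappa$ uniformly at random, and fill the guards in order. At each step the current manifold depends only on the earlier exponents. Apply \Cref{cor:two}\eqref{itm:guard} with $R = r^2$. Given that the earlier steps succeeded, the next one fails with probability at most $2r^2/N$. If it succeeds, the new manifold is hyperbolic and both invariants change by at most $C_2/r^2$. There are $r + 2 \leq 2r$ guards. So, outside an event of probability $4r^3/N$, they change the invariants by at most $2C_2/r$ in total.

Taking a union over the $r$ values of $j$ proves the proposition, with $C = 3C_2$.
\end{proof}

Call $\kappa$ \define{good} for $(u,v)$ if it satisfies the conclusion of \Cref{prop:seeds}. If $0 < |q| < r$, then $\sum_{j=1}^r e(qj/r) = 0$. Therefore every good $\kappa$ satisfies
\begin{equation}\label{eq:cancel}
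\bigg| \frac1r \sum_{j=1}^r e\big( q\, \CS(M_{u\, s(j,\kappa)\, v}) \big) \bigg| \leq \frac{2\pi C |q|}{r}.
\end{equation}

\section{Equidistribution along random walks}\label{sec:walks}

Because \Cref{prop:seeds} is uniform in $u$ and $v$, a single seed anywhere in a random word is enough to randomize the Chern--Simons invariant.

\begin{proof}[Proof of \Cref{thm:independence}]
Fix $q \neq 0$ and $\epsilon > 0$. For $\Phi$ as in the statement, write
\[
Z(f) = \Phi\big(H_1(M_f;\ZZ), \vol(M_f)\big) \, e\big(q\,\CS(M_f)\big).
\]

We first choose $d$. By admissibility, there is $d_0$ such that $T_c^{\pm d_0}$ is a product of elements of $\supp \mu$ for every separating $c$. In particular, the identity is a product of $k$ such elements, for some $k \geq 1$. Set $d = k d_0$. Then every $T_c^{\pm d}$, with $c$ separating, is a product of elements of $\supp\mu$ whose number is divisible by $k$.

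Next, we define a finitely supported probability measure $\sigma$ on $\Mod(S)$. Take a set of $p$ curves as in \Cref{lem:far}. Choose an ordered pair $(a,b)$ of distinct curves from this set, an index $j$, and a guard vector $\kappa$, uniformly and independently. Let $\sigma$ be the law of the resulting seed $s = s(j,\kappa)$.

Fix any $u, v \in \Mod(S)$. In either model, $(a,b)$ fails to be transverse to $(u,v)$ with probability at most $2/p$. Since $a$ and $b$ are separating, $s$ acts trivially on $H_1(S)$, so $H_1(M_{usv};\ZZ) \cong H_1(M_{uv};\ZZ)$. If $(a,b)$ is transverse and $\kappa$ is good, the factor $\Phi$ in $Z(usv)$ is thus within $C/r$ of the number $\Phi(H_1(M_{uv};\ZZ), \vol(X))$, which does not depend on $j$. By \Cref{prop:seeds} and \eqref{eq:cancel},
\begin{equation}\label{eq:sigma}
\bigg| \sum_s \sigma(s) \, Z(usv) \bigg| \leq \frac{2}{p} + \frac{4r^4}{N} + \frac{(2\pi|q|+1) C}{r}.
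\end{equation}
Choose $p$, $r$, and then $N$ so that the right side is less than $\epsilon$. These choices do not depend on $u$, $v$, or $\Phi$.

Every exponent in a seed is divisible by $d$. After padding with copies of the identity, we find $n_0$ such that $\supp \sigma \subset \supp \mu^{*n_0}$. Hence
\[
\mu^{*n_0} = \rho\, \sigma + (1-\rho)\, \sigma'
\]
for some $\rho > 0$ and some probability measure $\sigma'$. So we may generate $\omega_n$ from $\lfloor n/n_0 \rfloor$ independent blocks and a remainder, tossing a coin for each block to decide whether it is drawn from $\sigma$ or from $\sigma'$.

Suppose that at least one block is drawn from $\sigma$. Condition on the coins, on the remainder, and on every block except the first such one. Then $u\omega_n = u' s v'$, where $u'$ and $v'$ are fixed and $s$ has law $\sigma$. By \eqref{eq:sigma},
\[
\big| \EE\, Z(u\omega_n) \big| \leq \epsilon + (1-\rho)^{\lfloor n/n_0 \rfloor}.
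\]
This bound is uniform in $u$ and $\Phi$, and $\epsilon$ was arbitrary.
\end{proof}

\begin{proof}[Proof of \Cref{thm:walk}]
Fix $q \neq 0$, and set $Y_n = e(q\,\CS(M_n))$. \Cref{thm:independence}, with $\Phi = 1$, gives $\EE\, Y_n \to 0$. Thus every nonzero Fourier coefficient of the law of $\CS(M_n)$ tends to $0$, proving the first statement.

For the second, fix $\epsilon > 0$. Since \Cref{thm:independence} is uniform in $u$, there is $k$ such that
\[
\big| \EE[ Y_{n+k} \mid g_1, \ldots, g_n ] \big| \leq \epsilon \qquad \text{for all } n.
\]
As $n$ runs through a residue class modulo $k$, the variables $Y_{n+k} - \EE[Y_{n+k} \mid g_1, \ldots, g_n]$ form a bounded martingale difference sequence. Their averages therefore tend to $0$ almost surely. It follows that $\limsup_n \frac1n |Y_1 + \cdots + Y_n| \leq \epsilon$ almost surely. Letting $\epsilon \to 0$ and applying Weyl's criterion completes the proof.
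\end{proof}

\section{Counting Chern--Simons invariants of mapping tori}\label{sec:counting}

In this section we work in the fibered model and prove \Cref{thm:counting}. As in \cite[Section 7]{FTW20}, ergodicity lets us concentrate on the closed orbits that pass through one small open set. We then compare the open sets that belong to different seeds.

\subsection{Closed orbits and their endpoints}
Let $\ML$ be the space of measured laminations on $S$, with intersection pairing $i(\cdot,\cdot)$. Fix a metric on $\PML$, and use a continuous section to regard $\PML$ as a compact subset of $\ML$. Let $\Omega \subset \PML \times \PML$ be the open set of pairs $x = (x^-,x^+)$ such that $i(z,x^-) + i(z,x^+) > 0$ for all $z \neq 0$. The space $\QD^1$ of marked unit-area quadratic differentials is homeomorphic to $\Omega \times \RR$, with the Teichm\"uller flow acting by translation \cite{GM91}. The action of $\Mod(S)$ on $\QD^1$ is proper.

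Let $\U \subset \PML$ be the set of filling, uniquely ergodic laminations. If $y \in \U$ and $i(z,y) = 0$, then $z$ is a multiple of $y$. In particular, any two distinct points of $\U$ form a pair in $\Omega$.

For a pseudo-Anosov $w$, let $|w|$ be the logarithm of its dilatation. Let $x(w) = (w^-, w^+) \in \Omega$ be its pair of invariant laminations, so that $w(w^\pm) = e^{\pm|w|} w^\pm$ in $\ML$. Let $\delta_w$ be arclength measure, of total mass $|w|$, on the corresponding closed orbit in $\QD^1/\Mod(S)$. Set $h = 6g-6$.

The Masur--Veech probability measure $\lambda$ on $\QD^1/\Mod(S)$ is ergodic and has full support, and $\lambda$--almost every point has both laminations in $\U$ \cite{Mas82, Vee86}. We use the following theorem of Eskin--Mirzakhani \cite{EM11} and Hamenst\"adt \cite{Ham13}, in the form derived in \cite[Section 7]{FTW20}.

\begin{theorem}\label{thm:orbits}
As $L \to \infty$, the quantity $L e^{-hL} |\G(L)|$ tends to a positive constant, and the measures
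\[
\nu_L = \frac{1}{L\,|\G(L)|} \sum_{[w] \in \G(L)} \delta_w
\]
converge weakly to $\lambda$.
\end{theorem}

From now on, sums over $w$ or $f$ run over pseudo-Anosov \emph{elements} of $\Mod(S)$, unless conjugacy classes are indicated.

\begin{lemma}\label{lem:unfold}
There is a Radon measure $\meas$ on $\Omega$, of full support and concentrated on $\U \times \U$, such that every $\psi \in C_c(\Omega)$ satisfies
\begin{equation}\label{eq:count}
e^{-hL} \sum_{|w| \leq L} \psi(x(w)) \longrightarrow \meas(\psi).
\end{equation}
Moreover, let $F$ be a bounded class function whose average over $\G(L)$ tends to $A$ along a sequence $L_n \to \infty$. Then, along this sequence,
\begin{equation}\label{eq:twisted}
e^{-hL} \sum_{|w| \leq L} \big(F(w) - A\big) \, \psi(x(w)) \longrightarrow 0.
\end{equation}
\end{lemma}

\begin{proof}
Define $\nu_L'$ like $\nu_L$, but with $\delta_w$ weighted by $F(w) - A$. The measures $\nu_L$ have mass at most $1$ and converge to a probability measure. So they are tight, and the average of $1 - |w|/L$ over $\G(L)$ tends to $0$. Hence the total mass of $\nu'_{L_n}$ tends to $0$. Any weak limit of $\nu'_{L_n}$ is flow-invariant with bounded density relative to $\lambda$, so it is a multiple of $\lambda$ by ergodicity. By tightness, this multiple is $0$. Thus $\nu'_{L_n} \to 0$.

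Given $\psi$, choose $\Psi \in C_c(\QD^1)$ whose integral along the flow line over $x$ is $\psi(x)$. The sum of the $\Mod(S)$--translates of $\Psi$ descends to a function $\overline\Psi$ on the quotient. Unfolding the integral gives
\[
\delta_w(\overline\Psi) = z(w) \sum_{w' \in [w]} \psi(x(w')),
\]
where $z(w) \geq 1$ is the index of $\langle w \rangle$ in the centralizer of $w$. Therefore \eqref{eq:count} and \eqref{eq:twisted} hold if each term is weighted by $z(w)$, with $\meas$ a multiple of the measure that $\lambda$ induces on the space of flow lines.

It remains to remove the weights. We have that $z(w)$ equals the order of the center of $\Mod(S)$, with two kinds of exceptions.

First, $x(w)$ may be fixed by a non-central element of finite order. The pairs with this property form a closed, invariant, proper subset of $\Omega$. It is $\meas$--null, by ergodicity and full support. So these terms contribute $o(e^{hL})$, by the weighted form of \eqref{eq:count}.

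Second, we may have $x(w) = x(w_0)$ for a pseudo-Anosov $w_0$ with $|w_0| \leq |w|/2$. There are $O(e^{hL/2})$ such pairs in $\supp\psi$. Translation lengths are bounded below and finite subgroups have bounded order, so each pair accounts for $O(L)$ elements, each of weight $O(L)$. These terms also contribute $o(e^{hL})$. Rescaling $\meas$ completes the proof.
\end{proof}

\subsection{Inserting a word}
Let $t \in \Mod(S)$. For $x \in \Omega$, write $x_t = (x^-, t x^+)$. When $x_t \in \Omega$, define
\[
\beta_t(x) = \log \frac{i(x^-, t x^+)}{i(x^-, x^+)},
\]
where $t$ acts on $\ML$. This is a continuous function of $x$.

\begin{lemma}\label{lem:insert}
Suppose that $x \in \Omega \cap (\U \times \U)$ and $x_t \in \Omega$. Let $f_n$ be pseudo-Anosovs with $x(f_n) \to x$ and $|f_n| \to \infty$. Then $tf_n$ is pseudo-Anosov for large $n$, and
\[
x(t f_n) \to x_t, \qquad |tf_n| - |f_n| \to \beta_t(x).
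\]
\end{lemma}

\begin{proof}
Suppose that $z_n \to z \neq x^-$ in $\PML$. Then
\[
i(f_n z_n, f_n^+) = e^{-|f_n|}\, i(z_n, f_n^+) \to 0,
\qquad
i(f_n z_n, f_n^-) = e^{|f_n|}\, i(z_n, f_n^-) \to \infty.
\]
So every projective limit of $f_n z_n$ has zero intersection with $x^+$, and hence equals $x^+$. In other words, $f_n$ converges to the constant map $x^+$, uniformly on compact subsets of $\PML \smallsetminus \{x^-\}$.

Since $tx^+ \neq x^-$, it follows that $tf_n$ maps any small closed ball about $tx^+$ into itself, once $n$ is large. Brouwer's theorem gives fixed points $y_n^+$ of $tf_n$ that converge to $tx^+$ in $\PML$. The same argument for $f_n^{-1}t^{-1}$ gives fixed points $y_n^- \to x^-$. For large $n$ we have $(y_n^-, y_n^+) \in \Omega$, so $tf_n$ preserves the corresponding Teichm\"uller geodesic.

Write $tf_n(y_n^+) = e^{\ell_n} y_n^+$ in $\ML$. Then
\[
e^{\ell_n} \, i(t^{-1} y_n^+, f_n^-) = i(f_n y_n^+, f_n^-) = e^{|f_n|} \, i(y_n^+, f_n^-).
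\]
Therefore $\ell_n - |f_n| \to \beta_t(x)$, and in particular $\ell_n > 0$ for large $n$. A mapping class that translates along a Teichm\"uller geodesic is pseudo-Anosov, with that geodesic as its axis \cite{FM12}. Hence $x(tf_n) = (y_n^-,y_n^+)$ and $|tf_n| = \ell_n$.
\end{proof}

\begin{lemma}\label{lem:change}
Let $\psi \in C_c(\Omega)$, and suppose that $x_t \in \Omega$ for all $x \in \supp\psi$. Define $\psi_t \in C_c(\Omega)$ by $\psi_t(y^-,y^+) = \psi(y^-, t^{-1}y^+)$. Then every bounded function $F$ on $\Mod(S)$ satisfies
\[
\sum_{|w| \leq L} F(w)\, \psi_t(x(w))
= \sum_{|f| + \beta_t(x(f)) \leq L} F(tf)\, \psi(x(f)) \; + \; o(e^{hL}).
\]
\end{lemma}

\begin{proof}
Fix a small $\epsilon > 0$. Call a pseudo-Anosov $f$ \emph{regular} if $w = tf$ is pseudo-Anosov, the pair $(w^-, t^{-1}w^+)$ is within $\epsilon$ of $x(f)$, and $|w|$ is within $\epsilon$ of $|f| + \beta_t(x(f))$.

By properness, only finitely many $f$ have $|f|$ bounded and $x(f)$ in a given compact set. Thus \Cref{lem:insert} shows that every point of $\supp\psi \cap (\U \times \U)$ has a neighborhood $O$ such that all but finitely many $f$ with $x(f) \in O$ are regular. Finitely many of these neighborhoods cover $\supp \psi$, apart from a compact set of arbitrarily small $\meas$--measure. By \eqref{eq:count}, all but $o(e^{hL})$ of the nonzero terms on the right come from regular elements. The same argument, applied to $t^{-1}$ and $\psi_t$, shows that all but $o(e^{hL})$ of the nonzero terms on the left have $w = tf$ with $f$ regular.

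Now match the term of a regular $f$ with the term of $w = tf$. Only $O(e^{hL})$ matched pairs are nonzero. The two values of $\psi$ in such a pair differ by at most the modulus of continuity of $\psi$ at $\epsilon$. The two conditions of summation agree unless $|w|$ is within $\epsilon$ of $L$. By \eqref{eq:count}, that happens for at most $(O(\epsilon) + o(1))\, e^{hL}$ of the pairs. Letting $\epsilon \to 0$ proves the lemma.
\end{proof}

\subsection{Exchanging seeds}

\begin{proof}[Proof of \Cref{thm:counting}]
Fix $q \neq 0$, and let $F(w) = e(q\,\CS(M_w))$. Suppose that the average of $F$ over $\G(L)$ tends to $A$ along a sequence $L_n \to \infty$. By Weyl's criterion, it suffices to prove that $A = 0$. Below, $L$ tends to infinity along this sequence.

Fix curves $a,b$ that fill. Fix a compact set $E \subset \Omega$ with nonempty interior, on which $i(a,x^-)$ and $i(b,x^+)$ are positive. If $x(f) \in E$, then $i(f(a), f^-) = e^{|f|}\, i(a,f^-)$ is large when $|f|$ is large, while $i(b,f^-)$ is bounded. Hence $(a,b)$ is transverse to $(1,f)$ for all but finitely many $f$ with $x(f) \in E$.

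Let $\epsilon \in (0,1)$. We use the seeds of \Cref{sec:seeds} with $d = 1$, and with $r \geq \Lambda$ so large that $r > |q|$ and $2\pi C|q|/r < \epsilon$. The parameter $N$ will be chosen shortly.

\smallskip
\textbf{Step 1: the effect of a seed on dilatation is almost independent of $j$.}
As $k \to \infty$, we have $\frac1k T_c^k(y) \to i(y,c)\, c$, uniformly for $y$ in compact subsets of $\ML$. In addition, $i(T_b^{\pm 2r}(a), a) = 2r\, i(a,b)^2$ for both signs. See \cite[Propositions 3.2 and 3.4]{FM12}. Let $P(\kappa)$ be the product of the guard exponents. Applying the factors of a seed from right to left, we find that
\[
\frac{1}{P(\kappa)} \, s(j,\kappa)(y) \longrightarrow i(y,b)\, i(a,b) \, \big( 2r\, i(a,b)^2 \big)^r \, a
\qquad \text{as } N \to \infty,
\]
uniformly in $j$, $\kappa$, and $y \in \PML$. Consequently,
\[
\log \frac{i(x^-, s(j,\kappa)\, x^+)}{i(x^-,x^+)} - \log P(\kappa)
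\]
converges uniformly on $E$ to a continuous function of $x$ alone. Choose $N$ so large that the difference from this limit is less than $\epsilon/2$, and also so that
\begin{equation}\label{eq:N}
\frac{4r^4}{N} \cdot 2^{h(r+2)} < \epsilon .
\end{equation}

There are now finitely many seeds $t$. Choose a point of $\U \times \U$ in the interior of $E$ such that $x^- \neq t x^+$ for all of them. Let $\psi \geq 0$ be a nonzero function in $C_c(\Omega)$ supported very close to this point. Then, for $x \in \supp\psi$ and $t = s(j,\kappa)$, we have $x_t \in \Omega$ and
\begin{equation}\label{eq:beta}
|\beta_t(x) - B_\kappa| \leq \epsilon,
\end{equation}
where $B_\kappa$ is $\log P(\kappa)$ plus a constant. Each guard exponent lies in $(N,2N]$, so the numbers $B_\kappa$ lie in an interval of length $(r+2)\log 2$.

\smallskip
\textbf{Step 2: each seed sees the average $A$.}
Define
\[
Z_\kappa = \sum_{|f| \leq L - B_\kappa} \psi(x(f)) \; \sim \; e^{h(L - B_\kappa)} \meas(\psi).
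\]
Fix $t = s(j,\kappa)$. Apply \eqref{eq:twisted} to $\psi_t$, and \Cref{lem:change} to $F - A$. This gives
\[
\sum_{|f| + \beta_t(x(f)) \leq L} \big( F(tf) - A \big)\, \psi(x(f)) = o(e^{hL}).
\]
By \eqref{eq:count} and \eqref{eq:beta}, changing the range of summation to $|f| \leq L - B_\kappa$ changes the sum by at most $C' \epsilon Z_\kappa + o(e^{hL})$, where $C'$ depends only on $h$. Averaging over $j$, we obtain
\begin{equation}\label{eq:final}
|A| \, Z_\kappa \leq \sum_{|f| \leq L - B_\kappa} \psi(x(f)) \, \bigg| \frac1r \sum_{j=1}^r F\big(s(j,\kappa) f\big) \bigg| + C'\epsilon Z_\kappa + o(e^{hL}).
\end{equation}

\smallskip
\textbf{Step 3: the seeds cancel.}
Sum \eqref{eq:final} over $\kappa$, and set $Z = \sum_\kappa Z_\kappa$. The finitely many $f$ for which transversality fails contribute $o(e^{hL})$. If $\kappa$ is good for $(1,f)$, the inner average is less than $\epsilon$ by \eqref{eq:cancel}. So these pairs $(f,\kappa)$ contribute at most $\epsilon Z$.

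For each $f$, at most a proportion $4r^4/N$ of the guard vectors are not good, by \Cref{prop:seeds}. The remaining pairs therefore contribute at most
\[
\frac{4r^4}{N} \cdot \#\{\kappa\} \cdot \max_\kappa Z_\kappa
\; \leq \; \frac{4r^4}{N} \cdot \big( 2^{h(r+2)} + o(1) \big) Z
\; \leq \; (\epsilon + o(1)) Z,
\]
where the last inequality is \eqref{eq:N}. Since $Z$ is asymptotic to a positive multiple of $e^{hL}$, dividing by $Z$ gives $|A| \leq (2 + C')\epsilon$. As $\epsilon$ was arbitrary, $A = 0$.
\end{proof}

\end{document}
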